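\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem*{dectheorem}{Decomposition Theorem}
\newtheorem*{stabtheorem}{Stabilization Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\bW}{\mathbf W}
\newcommand{\tB}{\widetilde{\mathbf B}}
\newcommand{\tC}{\widetilde{\mathbf C}}
\newcommand{\tD}{\widetilde{\mathbf D}}
\newcommand{\Oe}{\Omega_{\mathrm{ev}}}
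\newcommand{\ox}{\otimes_x}
\newcommand{\St}{\mathrm{St}}

\title[Integral cohomology of classical Artin groups]
{Integral cohomology of classical Artin groups:\\
a short uniform computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Weinstein's results on the integral cohomology
of the Artin groups of types $A$, $C$, $D$, $\widetilde B$,
$\widetilde C$, $\widetilde D$: the additive structure in every rank,
the absence of elements of order $p^2$, stabilization, and the stable
generating series. To each end of the Coxeter graph we attach a small
complex over $\Z[x]$. The Salvetti complex is the tensor product of the
two end complexes with the complex of the braid groups, and expanding
this product gives one formula for all six families.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper, we reprove the theorems of F.~V.~Weinstein \cite{W} on
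the additive structure and the stabilization of the integral cohomology
of the classical Artin groups other than those of type $\widetilde A$.
All the families and all ranks are handled by a single argument, which
involves no spectral sequence and no extension problem. Like \cite{W},
we start from the fact that the Salvetti complex computes the cohomology
of these groups. Beyond textbook material, the only other result we
quote is Tate's resolution for a complete intersection. In particular,
the cohomology of the braid groups is derived here, not assumed.

\subsection*{Historical Background}
Finiteness and stability for the cohomology of the braid groups are due
to Arnold \cite{Ar}. The groups themselves were found by Fuchs
\cite{F1} modulo $2$, and by Cohen \cite{Co} and Weinstein \cite{W0}
over $\Z$. Their relation to divided power algebras is used in
\cite{Ma,ETW,BS,W}.

Goryunov \cite{Go} computed the integral cohomology in types $C$ and
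$D$. Fuchs \cite{F2} announced that, in these types, the stable
classifying spaces have the homology of products with a factor
$\Omega^2S^3$. For type $D$ this was recently proved by Bianchi,
Callegaro, Caputi, and Salvatore \cite{BCCS}, using modules over the
monoid of configurations in the plane. Boyd \cite{Bo} proved homological
stability for Artin monoids whose graphs have a growing tail.

In the affine case, the rational cohomology of type $\widetilde B$ was
found in \cite{CMS}, and the integral cohomology of types
$\widetilde B,\widetilde C,\widetilde D$ in \cite{W}. The latter paper
proceeds family by family. Its longest case, $\widetilde D$, requires
several auxiliary subcomplexes, the degeneration of a spectral sequence,
and a proof that the resulting filtration splits.

\subsection*{An Approach through the Ends of the Graph}
Each of our Coxeter graphs is a path with two ends, and each end has
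type $A$, $C$, or $D$. Geometrically, this is reflected in Allcock's
description of the groups by braids in orbifolds \cite{Al}. The Salvetti
chain complexes of the braid groups form a differential graded ring
$\Omega$, in which an element $x$ stands for a single strand. The ends
interact with $\Omega$ only through $x$, and $\Omega$ is
quasi-isomorphic to a polynomial ring $\Oe[x]$ with $x$ central. Hence
the two ends can be multiplied together over $\Z[x]$ \emph{before}
any cohomology is taken. Their product is a direct sum of shifts of
three complexes:
\[
\Z[x],\qquad \Z[x]\xrightarrow{\;x\;}\Z[x],\qquad
\Z[x]\xrightarrow{\;2x\;}\Z[x].
\]

Several ingredients are not new. The results of Sections~\ref{sF}
and~\ref{sB} are known; see \cite{Co,W0,BS} and \cite[\S\S2--6]{W}.
The values of the boundary coefficients at the ends, the splitting
produced by the two branches of a fork, and the cone of twice the
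stabilization map all occur, in cochain form, in \cite[\S\S7--8]{W}.
Our contribution is the tensor product description
(Propositions~\ref{glue} and~\ref{model}), which reduces the
interaction of two forks to the change of basis in Lemma~\ref{JJ}.
The Hopf algebra structures that \cite{W} also discusses for braid
groups are not needed and are not considered here.

\subsection*{Conventions and Notation}
We write $\bB_n$ for the braid group on $n$ strands, and
$\bC_n,\bD_n,\tB_n,\tC_n,\tD_n$ for the Artin groups of the
corresponding types. The letter $\bW$ denotes any of these six families.
An affine group with subscript $n$ has $n+1$ generators, so its
subscript in \cite{W} is $n+1$. The \emph{admissible} values are
$n\geqslant1$ for $\bB,\bC$; $n\geqslant2$ for $\tC$; $n\geqslant3$ for
$\bD,\tB$; and $n\geqslant4$ for $\tD$. The group $\bB_0$ is trivial,
and all cohomology of $\bB_n$ is taken to be zero for $n<0$.
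Coefficients are trivial, and are $\Z$ unless shown. Following \cite{W},
we put $\F_0:=\mathbb Q$ and call an abelian group
\emph{squarefree-torsion} if all its torsion elements have squarefree
order.

\subsection*{Integral Cohomology in Every Rank}
Inserting a strand gives a canonical homomorphism
$\St^*:H^q(\bW_{n+1})\to H^q(\bW_n)$; see Definition~\ref{defSt}. Put
\[
Q^q_n:=\operatorname{Ker}\bigl(\St^*:H^q(\bB_n)\to H^q(\bB_{n-1})\bigr).
\]
These groups are determined explicitly in Section~\ref{sB}, where we
also show that $H^q(\bB_n)\cong H^q(\bB_{n-1})\oplus Q^q_n$.

\begin{dectheorem}
Let $\theta=t^2/(1-t^2)$, and define $a=\sum a_jt^j$, $b=\sum b_jt^j$,
$c=\sum c_jt^j$ by the table
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{|c||c|c|c|c|c|c|}\hline
 &\bB&\bC&\bD&\tB&\tC&\tD\\ \hline\hline
a&1&\frac1{1-t}&1&\frac1{1-t}&\frac1{(1-t)^2}&1\\ \hline
b&0&0&1&\frac1{1-t}&0&2+(1+t)(1+2\theta)\\ \hline
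c&0&0&\theta&\frac{\theta}{1-t}&0&2\theta+(1+t)\theta^2\\ \hline
\end{array}
\]
Then, for all $q$ and all admissible $n$,
\begin{equation}\label{main}
H^q(\bW_n)\cong\bigoplus_{j\geqslant0}\Bigl[
H^{q-j}(\bB_{n-j})^{\oplus a_j}\oplus
\bigl(Q^{q-j}_{n-j}\bigr)^{\oplus(b_j+c_j)}\oplus
H^{q-j-1}(\bB_{n-j-1};\F_2)^{\oplus c_j}\Bigr].
\end{equation}
All these groups are squarefree-torsion.
\end{dectheorem}

For $\bC$ and $\bD$ this gives Goryunov's formulas. For the affine
families it puts the descriptions of \cite[\S\S7,9,10]{W} into the same
form.

\subsection*{Cohomological Stabilization}
Let $H^q(\bW_\infty)$ denote the value of $H^q(\bW_n)$ for large $n$.
For $p$ prime or zero, put
$\mathrm G_p(\bW_\infty;t):=
\sum_q\dim_{\F_p}\bigl(H^q(\bW_\infty)\otimes\F_p\bigr)t^q$.

\begin{stabtheorem}[Weinstein \cite{W}]
For admissible $n\geqslant\max\{q+2,2q-1\}$, the map
$\St^*:H^q(\bW_{n+1})\to H^q(\bW_n)$ is an isomorphism. For
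$\bW=\bB,\bC,\tC$ it is always a split surjection, and the bound on $n$
can be lowered by one. For the braid groups,
\begin{equation}\label{GB}
\mathrm G_0(\bB_\infty;t)=1+t,\qquad
\mathrm G_p(\bB_\infty;t)=1+t\prod_{r\geqslant1}
\frac{1+t^{2p^r-1}}{1-t^{2p^r-2}}\quad(p>0).
\end{equation}
For the other families,
\[
\mathrm G_p(\bW_\infty;t)=\mathrm P_p(\bW,t)\,\mathrm G_p(\bB_\infty;t)-
\begin{cases}0&\text{if }p\neq2,\\
\mathrm R(\bW,t)&\text{if }p=2,\end{cases}
\]
with
\[
\renewcommand{\arraystretch}{1.9}
\begin{array}{|c||c|c|c|c|c|}\hline
 &\bC&\bD&\tB&\tC&\tD\\ \hline\hline
\mathrm P_{p\neq2}&\frac1{1-t}&1&\frac1{1-t}&\frac1{(1-t)^2}&1\\ \hline
\mathrm P_2&\frac1{1-t}&\frac{1-t+t^2}{1-t}&\frac{1-t+t^2}{(1-t)^2}&
\frac1{(1-t)^2}&\bigl(\frac{1-t+t^2}{1-t}\bigr)^2\\ \hline
\mathrm R&0&\frac{t^2}{1-t}&\frac{t^2}{(1-t)^2}&0&
\bigl(\frac{1-t+t^2}{1-t}\bigr)^2-1\\ \hline
\end{array}
\]
\end{stabtheorem}

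This range contains the uniform range $n\geqslant\max\{6,2q+1\}$ of
\cite{W}, in either indexing. It also contains the sharper ranges given
there for the individual families, apart from the map
$H^2(\bD_4)\to H^2(\bD_3)$, whose source and target vanish
by~\eqref{main}.

\subsection*{Organization of the Paper}
Section~\ref{sS} recalls the Salvetti complex. Sections~\ref{sF}
and~\ref{sB} treat the braid groups. Section~\ref{sE} attaches the ends,
and Sections~\ref{sW} and~\ref{sSt} deduce the two theorems. The
Appendix states the facts about $\operatorname{Tor}$ used in
Section~\ref{sB}.

\section{Classical Coxeter Graphs and the Salvetti Complex}\label{sS}

Start with the path $s_1,\dots,s_{n-1}$ and complete its right end in
one of three ways:
\begin{itemize}
\item[$A$:] add nothing;
\item[$C$:] add a vertex $s_n$, joined to $s_{n-1}$ (if $n>1$) by an edge
labeled $4$;
\item[$D$:] add a vertex $s'_{n-1}$, joined to $s_{n-2}$ by an unlabeled
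edge.
\end{itemize}
The left end is completed symmetrically, by nothing, by $s_0$, or by
$s_1'$. The Coxeter graphs of $\bB_n,\bC_n,\bD_n,\tB_n,\tC_n,\tD_n$ are
obtained from the pairs of ends
\[
(L,R)=(A,A),\ (A,C),\ (A,D),\ (C,D),\ (C,C),\ (D,D),
\]
respectively. Order the vertex set $S$ by subscripts, with $s_i<s_i'$.

A subset $P\subseteq S$ is \emph{spherical} if it generates a finite
subgroup $W_P$ of the Coxeter group. The only non-spherical subset is
$S$ itself, in the three affine cases. For spherical $P$, let
$W_P(t)=\sum_{w\in W_P}t^{l(w)}$, where $l$ is the length function. This
polynomial is multiplicative under direct products. With
$[m]=1+t+\dots+t^{m-1}$ and $[m]!=[1][2]\cdots[m]$, one has
\cite[Ch.~3]{Hu}
\begin{equation}\label{poin}
A_{m-1}(t)=[m]!,\qquad C_m(t)=[m]!\prod_{i=1}^m(1+t^i),\qquad
D_m(t)=[m]!\prod_{i=1}^{m-1}(1+t^i).
\end{equation}
Here $A_0$ is trivial, $C_1=A_1$, $D_2=A_1\times A_1$, and $D_3=A_3$.

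For a chain complex $Y$ and an abelian group $G$, we write $H^*(Y;G)$
for the cohomology of $\operatorname{Hom}(Y,G)$. The next statement
combines the cell structure of \cite{Sa,DS} with the $K(\pi,1)$ theorems
of Deligne \cite{De} and Paolini--Salvetti \cite{PS}.

\begin{theorem}\label{sal}
Let $\mathbf S(\bW_n)$ be the chain complex freely generated by the
spherical subsets $P\subseteq S$, with $\deg P=|P|$ and
\[
dP=\sum_{s\in P}(-1)^{|\{r\in P\,:\,r<s\}|}
\left.\frac{W_P(t)}{W_{P\setminus\{s\}}(t)}\right|_{t=-1}
(P\setminus\{s\}).
\]
Then $H^*(\bW_n;G)\cong H^*(\mathbf S(\bW_n);G)$.
\end{theorem}

The complexes constructed below carry a second grading, the
\emph{weight}, which $d$ preserves. The part of $Y$ of weight $n$ is
denoted by $Y(n)$. It will always be a finitely generated free abelian
group, so quasi-isomorphisms induce isomorphisms on $H^*(-;G)$. Tensor
products follow the Koszul sign rule with respect to degree. We
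abbreviate $\otimes_{\Z}$ to $\otimes$ and $\otimes_{\Z[x]}$ to $\ox$,
where $x$ has weight $1$ and degree $0$.

If $f=\sum f_jt^j$ has nonnegative integer coefficients, then $f\cdot Y$
denotes the direct sum, over $j$, of $f_j$ copies of $Y$ with both weight
and degree raised by $j$. Thus
$(f\cdot Y)\ox(f'\cdot Y')\cong ff'\cdot(Y\ox Y')$.

\section{The Fuchs Complex and Its Even Part}\label{sF}

Let $\Omega$ be the free associative ring on letters $e_1,e_2,\dots$,
where $e_m$ has weight $m$ and degree $m-1$. Put $x:=e_1$.

A subset $P\subseteq\{s_1,\dots,s_{n-1}\}$ cuts $\{1,\dots,n\}$ into
intervals, called \emph{blocks}: the numbers $i$ and $i+1$ share a block
if and only if $s_i\in P$. Assign to $P$ the word
$e_{n_1}\cdots e_{n_k}$ listing the sizes of the blocks. This identifies
$\mathbf S(\bB_n)$ with $\Omega(n)$. By \eqref{poin}, the differential
becomes the graded derivation with
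\[
de_m=\sum_{i=1}^{m-1}(-1)^{i-1}\binom mi_{\!-1}e_ie_{m-i},
\qquad\text{where}\quad\binom mi_{\!t}:=\frac{[m]!}{[i]!\,[m-i]!}.
\]
The dual of $\Omega(n)$ is the Fuchs complex. At $t=-1$ we have $[2]=0$,
$[2k+1]=1$, and $[2k]/[2]=k$. Hence $\binom mi_{-1}$ is zero if $i$ and
$m-i$ are both odd, and is
$\binom{\lfloor m/2\rfloor}{\lfloor i/2\rfloor}$ otherwise. Therefore
\begin{equation}\label{diff}
de_{2k}=-\sum_{i=1}^{k-1}\binom ki e_{2i}e_{2k-2i},\qquad
de_{2k+1}=\sum_{i=0}^{k-1}\binom ki
\bigl(e_{2i+1}e_{2k-2i}-e_{2k-2i}e_{2i+1}\bigr).
\end{equation}
In particular, the subring $\Oe$ generated by $e_2,e_4,\dots$ is a
subcomplex. Let $\Oe[x]=\Oe\otimes\Z[x]$, with $x$ central and $dx=0$.

\begin{lemma}\label{even}
The ring homomorphism $\varphi:\Omega\to\Oe[x]$ that fixes
$x,e_2,e_4,\dots$ and kills $e_3,e_5,\dots$ is a quasi-isomorphism of
complexes of $\Z[x]$-bimodules.
\end{lemma}

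\begin{proof}
It is a chain map, since $\varphi(de_{2k+1})=xe_{2k}-e_{2k}x=0$ for
$k\geqslant1$. Order the words of each weight lexicographically, with
$e_1<e_2<\cdots$. For $j\geqslant0$ and $k\geqslant1$, the elements
\[
x^je_{2k+1}\qquad\text{and}\qquad
d(x^je_{2k+1})=x^{j+1}e_{2k}+(\text{greater words})
\]
form a basis of a contractible subcomplex $U\subset\Omega$.

Given a word, let $w$ be its longest initial segment made of even
letters. What follows $w$ is either a power of $x$ (possibly empty), or
begins with exactly one of the words $x^je_{2k+1}$, $x^{j+1}e_{2k}$.
Consequently, the chain map
\[
(\Oe\otimes\Z[x])\oplus(\Oe\otimes U\otimes\Omega)\longrightarrow\Omega
\]
given by multiplication has a unitriangular matrix in each weight, and
is an isomorphism. The second summand is contractible, and $\varphi$
restricts to the identity on the first.
\end{proof}

\section{Cohomology of the Braid Groups}\label{sB}

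For the braid groups, $\St^*$ is induced by right multiplication by $x$.
Lemma~\ref{even} gives
\begin{equation}\label{braid}
H^q(\bB_n;G)\cong H^q\bigl(\Oe[x](n);G\bigr)
=\bigoplus_{m\leqslant n}H^q(\Oe(m);G).
\end{equation}
The map $\St^*$ to $H^q(\bB_{n-1};G)$ is the projection that forgets the
summand $m=n$. In particular, $Q^q_n\cong H^q(\Oe(n))$.

\begin{proposition}\label{Q}
We have $Q^0_0\cong Q^1_2\cong\Z$. Every other group $Q^q_n$ is finite
and squarefree-torsion, and is zero if $n\geqslant2q-1$. For each
prime $p$,
\begin{equation}\label{Qser}
\sum_{n,q}\dim_{\F_p}(Q^q_n\otimes\F_p)\,\lambda^nt^q=
\frac{1+\lambda^2t}{1+t}\Bigl(1+t\prod_{r\geqslant1}
\frac{1+\lambda^{2p^r}t^{2p^r-1}}{1-\lambda^{2p^r}t^{2p^r-2}}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Gamma\subset\mathbb Q[z]$ be the ring with $\Z$-basis $z^k/k!$,
$k\geqslant0$, where $z$ has weight $2$. By \eqref{diff}, the weightwise
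dual of $\Oe$ is the bar complex \eqref{bar} of $\Gamma$, with $z^k/k!$
dual to $e_{2k}$. A word of weight $n$ and degree $q$ has $n-q$ letters.
Hence $Q^q_n$ is the part of weight $n$ of
$\operatorname{Tor}^\Gamma_{n-q}(\Z,\Z)$. This group is finitely
generated, so it suffices to compute its localization at each prime $p$.

For $l\geqslant0$, consider the homomorphism
\[
\Z_{(p)}[z_0,\dots,z_l]\big/
\bigl(pz_r-z_{r-1}^p:1\leqslant r\leqslant l\bigr)
\longrightarrow\Gamma\otimes\Z_{(p)},\qquad
z_r\longmapsto z^{p^r}\big/p^{(p^r-1)/(p-1)}.
\]
Taken in the order $r=l,\dots,1$, each relation is monic, up to sign, in
a new variable $z_{r-1}$. So the relations form a regular sequence, and
the source has a basis of monomials $\prod z_r^{k_r}$ with $k_r<p$ for
$r<l$. If the $k_r$ are the base-$p$ digits of $k$, then the exponent of
$p$ in $k!$ is $\sum k_r(p^r-1)/(p-1)$, and this monomial maps to a unit
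multiple of $z^k/k!$. Thus the homomorphism is bijective in weights below
$2p^{l+1}$.

Apply Tate's Theorem~\ref{tate} to the source, with
$dv_r=pu_r-z_{r-1}^{p-1}u_{r-1}$, and then set all $z_r$ equal to zero.
Since $l$ is arbitrary,
$\operatorname{Tor}^\Gamma(\Z,\Z)\otimes\Z_{(p)}$ is the homology of
$(T,p\delta)$, where, over $\Z_{(p)}$,
\[
T=\Lambda[u_0]\otimes\bigotimes_{r\geqslant1}
\bigl(\Lambda[u_r]\otimes\Gamma[v_r]\bigr),\qquad
\delta u_r=0,\qquad\delta v_r^{[k]}=u_rv_r^{[k-1]}.
\]
In the bigrading $(n,q)$, the element $u_r$ lies in $(2p^r,2p^r-1)$ and
$v_r$ lies in $(2p^r,2p^r-2)$. The map $\delta$ raises $q$ by one.

With respect to $\delta$, each factor with $r\geqslant1$ is the direct
sum of $\Z_{(p)}\cdot1$ and a contractible complex. Hence
$T=\Lambda[u_0]\oplus T'$ with $(T',\delta)$ contractible, and
\[
H(T,p\delta)=\Lambda[u_0]\oplus\bigl(\delta T'/p\,\delta T'\bigr).
\]
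The first summand accounts for $Q^0_0$ and $Q^1_2$, and the second is
killed by $p$. The quantity $2q-n$ is nonnegative on all the generators
and is at least $2$ on $u_r$ for $r\geqslant1$. Every monomial occurring
in $\delta T'$ contains such a $u_r$, so $\delta T'$ vanishes for
$n\geqslant2q-1$.

Finally, let $\Pi$ be the product in \eqref{Qser}. The ranks of $T'$ have
generating series $(1+\lambda^2t)(\Pi-1)$. By exactness, the series of
$\delta T'$ is $t/(1+t)$ times this. Adding the series $1+\lambda^2t$ of
$\Lambda[u_0]$ gives \eqref{Qser}.
\end{proof}

Combining this with \eqref{braid}, and putting $\lambda=1$ in
\eqref{Qser}, we obtain:

\begin{corollary}\label{corB}
The groups $H^q(\bB_n)$ are squarefree-torsion, and
$\St^*:H^q(\bB_n)\to H^q(\bB_{n-1})$ is an isomorphism for
$n\geqslant\max\{3,2q-1\}$. The stable groups are $\Z$ for $q=0,1$, are
finite for $q\geqslant2$, and satisfy \eqref{GB}.
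\end{corollary}

\section{The End Complexes}\label{sE}

\begin{definition}
The \emph{end complexes} are the following complexes of $\Z[x]$-modules.
The generators $g,g_+,g_-$ have weight and degree $0$, and $y_m$ has
weight and degree $m$.
\begin{itemize}
\item $N_A$ is free on $g$, and $d=0$.
\item $N_C$ is free on $g,y_1,y_2,\dots$, and $d=0$.
\item $N_D$ is generated by $g_+,g_-,y_2,y_3,\dots$ with the single
relation $xg_+=xg_-$. Here $dy_m=2xy_{m-1}$ for odd $m$, and the other
generators are cycles.
\end{itemize}
\end{definition}

\begin{proposition}\label{glue}
If the family $\bW$ has ends $(L,R)$ and $n$ is admissible, there is a
canonical isomorphism of complexes
\[
\mathbf S(\bW_n)\cong(N_L\ox\Omega\ox N_R)(n).
\]
\end{proposition}

\begin{proof}
The right-hand side has a basis of symbols $\xi w\eta$ of weight $n$,
where $w$ is a word, possibly empty, and $\xi,\eta$ are among the listed
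generators. The only identification is that the sign of $g_\pm$ is
ignored when the adjacent letter is $x$.

Let $P$ be spherical. Cut $\{1,\dots,n\}$ into blocks, putting $i$ and
$i+1$ together if and only if $P$ contains $s_i$ or $s_i'$. We say that
the right end \emph{marks} the last block if $R=C$ and $s_n\in P$, or if
$R=D$ and both $s_{n-1},s'_{n-1}\in P$. The left end marks the first block
under the symmetric conditions. No block is marked by both ends, because
this happens exactly when the graph is affine and $P=S$.

Write $e_m$ for each unmarked block of size $m$, and $y_m$ for each
marked one. If the right end marks nothing, append $g$ when $R\neq D$.
When $R=D$, append instead $g_+$ if $s'_{n-1}\notin P$, or $g_-$ if
$s_{n-1}\notin P$. Both signs are allowed exactly when the last letter is
$x$. Treat the left end in the same way. The symbol so obtained
determines $P$, and every symbol of weight $n$ arises. We thus have a
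bijection of bases.

The group $W_P$ is a product over the blocks. An unmarked block of size
$m$ contributes $A_{m-1}$, and a marked one contributes $C_m$ or $D_m$.
The number of vertices in each factor is the degree of its letter. Hence
the differential of Theorem~\ref{sal} acts on one block at a time, with
the Koszul signs. A label $g$ or $g_\pm$ that is valid for $P$ is valid
for its subsets, so on an unmarked block we obtain $de_m$.

Deleting a vertex from a marked block of size $m$ leaves an unmarked
block of some size $k\geqslant1$ and, if $k<m$, a marked block of size
$m-k$. By \eqref{poin}, the ratio of Poincar\'e polynomials is
\begin{align*}
&\textstyle\binom mk_t\prod_{i=m-k+1}^{m}(1+t^i)
 &&\text{in type $C$, for $1\leqslant k\leqslant m$;}\\
&\textstyle\binom mk_t\prod_{i=m-k}^{m-1}(1+t^i)
 &&\text{in type $D$, for $1\leqslant k\leqslant m-2$;}\\
&\textstyle\prod_{i=1}^{m-1}(1+t^i)
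 &&\text{in type $D$, for $k=m\geqslant2$ (a tip of the fork is deleted).}
\end{align*}
For $k\geqslant2$ there is a factor $1+t^i$ with $i$ odd, so the ratio
vanishes at $t=-1$. For $k=1$ in type $C$, the ratio $[m](1+t^m)$ also
vanishes there. For $k=1$ in type $D$, the ratio $[m](1+t^{m-1})$ takes
the value $0$ for even $m$ and $2$ for odd $m$. In this last case the
deleted vertex is the first or the last of the $m$ vertices of the
factor, so its sign within the block is $+1$. These are the
differentials of $N_C$ and $N_D$.
\end{proof}

\begin{definition}\label{defSt}
Multiplication by $x$ in the factor $N_R$ is a chain map
$\mathbf S(\bW_n)\to\mathbf S(\bW_{n+1})$, namely
$\xi w\eta\mapsto\xi wx\eta$. The \emph{stabilization map} $\St^*$ is
the map it induces in cohomology.
\end{definition}

For $m=1,2$, let $J_m$ be the free $\Z[x]$-module on $g$ and $h$, where
$g$ has weight and degree $0$, the element $h$ has weight and degree $1$,
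and $dh=mxg$. Splitting $N_D$ according to the generators $g_+$,
$g_+-g_-$, and the pairs $y_{2i},y_{2i+1}$, we get
\[
N_D\cong\Z[x]\oplus\Z\oplus\theta\cdot J_2,
\qquad\text{where }\Z=\Z[x]/(x).
\]
We replace the summand $\Z$ by its free resolution $J_1$, and leave
$N_A$ and $N_C$ unchanged. This gives complexes
\begin{equation}\label{M}
M_A=\Z[x],\qquad M_C=\tfrac1{1-t}\cdot\Z[x],\qquad
M_D=\Z[x]\oplus J_1\oplus\theta\cdot J_2,
\end{equation}
which map onto $N_A$, $N_C$, and $N_D$.

\begin{proposition}\label{model}
For admissible $n$, there are isomorphisms
\[
H^q(\bW_n)\cong H^q\bigl((\Oe\otimes(M_L\ox M_R))(n)\bigr),
\]
under which $\St^*$ is induced by multiplication by $x$.
\end{proposition}

\begin{proof}
Consider the chain maps
\[
N_L\ox\Omega\ox N_R\longleftarrow N_L\ox\Omega\ox M_R
\longleftarrow M_L\ox\Omega\ox M_R
\xrightarrow{\ \varphi\ }M_L\ox\Oe[x]\ox M_R.
\]
They commute with multiplication by $x$ in the last factor. Since $x$ is
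central in $\Oe[x]$, the last complex is isomorphic to
$\Oe\otimes(M_L\ox M_R)$. It remains to show that the three maps are
quasi-isomorphisms in weight $n$.

For a complex $Y$ of right $\Z[x]$-modules, $(Y\ox J_m)(n)$ is the
mapping cone of $mx:Y(n-1)\to Y(n)$. This has two consequences, which
hold equally for left modules:
\begin{itemize}
\item[(i)] tensoring with $J_m$ preserves quasi-isomorphisms;
\item[(ii)] if $x$ is injective on $Y(n-1)$, then
$Y\ox J_1\to Y\ox\Z$ is a quasi-isomorphism in weight $n$.
\end{itemize}
The third map is a quasi-isomorphism by (i), \eqref{M}, and
Lemma~\ref{even}. For the second, apply (ii) to the left module
$\Omega\ox M_R$. Ignoring the differential, this is a sum of shifted
copies of $\Omega$, so $x$ acts on it injectively.

The first map is the identity unless $R=D$, and in that case $n-1>0$.
Apply (ii) to the right module $N_L\ox\Omega$. Ignoring the differential,
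this is a sum of shifted copies of $\Omega$ and at most one unshifted copy
of $\Omega/x\Omega$. In positive weight the latter has a basis of nonempty
words not beginning with $x$, and appending $x$ maps this basis
injectively into itself.
\end{proof}

\section{Cohomology of the Six Families}\label{sW}

\begin{lemma}\label{JJ}
If $m$ divides $m'$, then $J_m\ox J_{m'}\cong(1+t)\cdot J_m$.
\end{lemma}

\begin{proof}
Put $g'=g\otimes h-(m'/m)\,h\otimes g$. The elements $g\otimes g$,
$h\otimes g$, $g'$, $h\otimes h$ form a $\Z[x]$-basis, the first and third
are cycles, and
\[
d(h\otimes g)=mx\,(g\otimes g),\qquad d(h\otimes h)=mx\,g'.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Decomposition Theorem]
Multiplying out \eqref{M}, we obtain an isomorphism of complexes of
$\Z[x]$-modules
\begin{equation}\label{abc}
M_L\ox M_R\cong a\cdot\Z[x]\ \oplus\ b\cdot J_1\ \oplus\ c\cdot J_2,
\end{equation}
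with $a,b,c$ as in the table. This is immediate unless $L=R=D$. In that
case the product is
\[
\Z[x]\oplus2\cdot J_1\oplus2\theta\cdot J_2\oplus(J_1\ox J_1)
\oplus2\theta\cdot(J_1\ox J_2)\oplus\theta^2\cdot(J_2\ox J_2),
\]
and Lemma~\ref{JJ} applies to the last three terms.

By Proposition~\ref{model}, it remains to tensor $\Z[x]$, $J_1$, and $J_2$
with $\Oe$ and take cohomology. For $\Z[x]$ the answer is $H^q(\bB_n)$, by
\eqref{braid}. As a complex of abelian groups, $J_m=\Z g\oplus J_m^+$,
where $J_m^+$ is the part of positive weight. The latter is the free
$\Z[x]$-module on $h$ and $xg$, so
\[
J_m^+=\Z[x]\otimes\bigl(\Z h\xrightarrow{\;m\;}\Z\,xg\bigr).
\]
The factor in parentheses has weight $1$. For $m=1$ it is contractible.
For $m=2$ its dual is a free resolution of $\F_2$ placed in cohomological
degree $1$. Hence, compatibly with the maps induced by $x$,
\begin{equation}\label{plus}
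H^q\bigl((\Oe\otimes J_1^+)(n)\bigr)=0,\qquad
H^q\bigl((\Oe\otimes J_2^+)(n)\bigr)\cong H^{q-1}(\bB_{n-1};\F_2).
\end{equation}
For both values of $m$, the summand $\Z g$ contributes $Q^q_n$. Inserting
the shifts and multiplicities of \eqref{abc} gives \eqref{main}. Each
summand of \eqref{main} is either an $\F_2$-vector space or is
squarefree-torsion by Section~\ref{sB}.
\end{proof}

Tensoring \eqref{main} with $\mathbb Q$, we obtain:

\begin{corollary}
For admissible $n\geqslant2$, the rational Poincar\'e polynomial of
$\bW_n$ is
\[
\sum_{j=0}^{n}a_jt^j+\sum_{j=0}^{n-2}a_jt^{j+1}
+(b_{n-2}+c_{n-2})\,t^{n-1}+(b_n+c_n)\,t^n.
\]
\end{corollary}

\begin{remark}
For $\tD$ we have $b=3+t+2t^2+2t^3+2t^4+\cdots$ and
$c=2t^2+3t^4+\cdots$. For example, the cohomology groups of $\tD_4$ in
degrees $0,\dots,4$ are $\Z$, $\Z$, $0$, $\Z^4\oplus(\Z/2)^6$, $\Z^5$.
The term $\theta^2\cdot(J_2\ox J_2)$ comes from the subsets containing
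both forks. It corresponds to the part of the Salvetti complex that is
studied by a spectral sequence in \cite[\S10]{W}.
\end{remark}

\section{Stable Cohomology}\label{sSt}

\begin{proof}[Proof of the Stabilization Theorem]
Call a pair $(n,q)$ \emph{stable} if $n\geqslant\max\{q+2,2q-1\}$. By
Proposition~\ref{Q}, $Q^q_n=0$ for stable pairs. If $(n,q)$ is stable, so
are $(n+1,q)$, $(n,q-1)$, and $(n-1,q-1)$. By Proposition~\ref{model} and
\eqref{abc}, it therefore suffices to examine the map on $H^q$ from weight
$n+1$ to weight $n$ for the three unshifted summands.

For $\Z[x]$, this map is a split surjection with kernel $Q^q_{n+1}$, by
\eqref{braid}. It is bijective as soon as $(n+1,q)$ is stable. This proves
the assertions about $\bB,\bC,\tC$, for which $b=c=0$.

Now consider $J_m$, and let $(n,q)$ be stable. Since
$Q^q_n=Q^q_{n+1}=0$, restriction to the $x$-invariant subcomplex
$\Oe\otimes J_m^+$ is bijective on $H^q$ in both weights. By
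\eqref{plus}, both groups vanish for $m=1$, while for $m=2$ the map
becomes
\[
\St^*:H^{q-1}(\bB_n;\F_2)\longrightarrow H^{q-1}(\bB_{n-1};\F_2).
\]
By \eqref{braid}, this is onto with kernel $H^{q-1}(\Oe(n);\F_2)$. The
kernel is zero by the universal coefficient theorem, because
$Q^{q-1}_n=Q^q_n=0$.

We turn to the generating series. Formula \eqref{GB} is part of
Corollary~\ref{corB}. For large $n$ the groups $Q^{q-j}_{n-j}$ disappear
from \eqref{main}, which leaves
\[
H^q(\bW_\infty)\cong\bigoplus_{j\geqslant0}\Bigl[
H^{q-j}(\bB_\infty)^{\oplus a_j}\oplus
H^{q-j-1}(\bB_\infty;\F_2)^{\oplus c_j}\Bigr].
\]
For $p\neq2$ this gives
$\mathrm G_p(\bW_\infty;t)=a\,\mathrm G_p(\bB_\infty;t)$. Put
$\mathrm G=\mathrm G_2(\bB_\infty;t)$. Since $H^q(\bB_\infty)$ is $\Z$ for
$q=0,1$ and finite otherwise, the universal coefficient theorem gives
\[
\sum_q\dim H^{q-1}(\bB_\infty;\F_2)\,t^q
=t\,\mathrm G+(\mathrm G-1-t)=(1+t)(\mathrm G-1).
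\]
Hence $\mathrm G_2(\bW_\infty;t)=a\,\mathrm G+(1+t)\,c\,(\mathrm G-1)$.
The formula of the theorem thus holds with
\[
\mathrm P_{p\neq2}=a,\qquad\mathrm R=(1+t)\,c,\qquad
\mathrm P_2=a+\mathrm R.
\]
Let $\rho=(1+t)\theta=t^2/(1-t)$. For $\bC,\bD,\tB,\tC,\tD$, the series
$(1+t)c$ equals $0$, $\rho$, $\rho/(1-t)$, $0$, $(1+\rho)^2-1$,
respectively. Since $1+\rho=(1-t+t^2)/(1-t)$, we obtain the stated table.
\end{proof}

\appendix
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\section*{Appendix. The Bar Complex and Tate's Resolution}

Let $\Bbbk$ be a commutative ring, and let $E=\Bbbk\oplus E_+$ be a
$\Bbbk$-algebra graded by weight, with $E_+$ in positive weights and
$\Bbbk$-free in each of them. Then $\operatorname{Tor}^E_*(\Bbbk,\Bbbk)$
is the homology of the normalized bar complex
$\bigoplus_kE_+^{\otimes k}$, whose differential is \cite[Ch.~X]{ML}
\begin{equation}\label{bar}
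[f_1|\cdots|f_k]\longmapsto
\sum_{i=1}^{k-1}(-1)^i[f_1|\cdots|f_if_{i+1}|\cdots|f_k].
\end{equation}
In particular, it commutes with localization of $\Bbbk$, and its part of
weight $n$ depends only on the part of $E$ of weight at most $n$.

Below, $\Lambda$ denotes an exterior algebra on generators of degree $1$,
and $\Gamma[\dots]$ a divided power algebra on generators $v$ of degree
$2$, with divided powers $v^{[k]}$.

\begin{theorem}[{Tate \cite[Theorem~4]{Ta}}]\label{tate}
Let $z_0,\dots,z_l$ and $f_1,\dots,f_m$ be regular sequences in a
commutative Noetherian ring $F$, with $f_r=\sum_i\gamma_{ri}z_i$. Put
$E=F/(f_1,\dots,f_m)$. Then the differential graded algebra
\[
E\otimes\Lambda[u_0,\dots,u_l]\otimes\Gamma[v_1,\dots,v_m],\qquad
du_i=z_i,\qquad
dv_r^{[k]}=\Bigl(\sum_i\gamma_{ri}u_i\Bigr)v_r^{[k-1]},
\]
is a free resolution of the $E$-module $F/(z_0,\dots,z_l)$.
\end{theorem}

If the data are homogeneous, so is the resolution: $u_i$ has the weight
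of $z_i$, and $v_r$ that of $f_r$. The $p$-local presentation of $\Gamma$
used in Section~\ref{sB} is standard. The resulting complex $(T,p\delta)$
is, up to regrading, familiar from Cartan's computation of the homology
of $K(\Z,3)$ \cite{Ca}.

\end{document}
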